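\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\Tot}{Tot}

\title{A short proof of representation stability for\\ ordered configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
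We give an elementary proof of the Miller--Wilson stable range for the integral cohomology of the ordered configuration spaces of a connected manifold of dimension at least $2$. It consists of two short inductions, both about the mapping cone of the map on cochains induced by forgetting a point. Beyond basic homological algebra, it uses only the Eilenberg--Zilber theorem, the Thom isomorphism and the Mayer--Vietoris sequence.
\end{abstract}

\section{Introduction}

In this paper, we give a new proof of the theorem of Miller--Wilson \cite[Theorem 1.1]{MW} on representation stability for ordered configuration spaces. Stability for these spaces was discovered by Church \cite{Ch}, and was recast in terms of $\FI$-modules by Church--Ellenberg--Farb \cite{CEF} and Church--Ellenberg--Farb--Nagpal \cite{CEFN}. The first integral linear ranges covering closed manifolds are due to Church--Miller--Nagpal--Reinhold \cite{CMNR}. The ranges of Miller--Wilson are optimal for the class of all manifolds, and Bahran \cite{Ba} and Gu\`es \cite{Gu} have refined them for special classes.

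We first fix terminology. An \emph{$\FI$-module} $\cV$ assigns an abelian group $\cV_T$ to each finite set $T$, functorially in injections. An \emph{$\FI$-cochain complex} is a cochain complex of $\FI$-modules. The \emph{$\FI$-homology} functors $H_p^{\FI}$ are the left derived functors of
\[ H_0^{\FI}(\cV)_T=\coker\Big(\bigoplus_{U\subsetneq T}\cV_U\to \cV_T\Big). \]
The module $\cV$ has \emph{generation degree $\le g$} if $H_0^{\FI}(\cV)$ vanishes on all sets with more than $g$ elements. It has \emph{presentation degree $\le g$} if both $H_0^{\FI}(\cV)$ and $H_1^{\FI}(\cV)$ do.

For a manifold $M$, let $F_T(M)\subseteq M^T$ be the space of injections $T\to M$. Pulling back along the maps that forget points makes the singular cochains $C^*(F(M))$ an $\FI$-cochain complex. Its cohomology groups are the $\FI$-modules $H^j(F(M))$.

\begin{theorem}\label{main}
Let $M$ be a connected manifold of dimension $d\ge 2$. Put $\alpha=2$ if $d=2$, and $\alpha=1$ if $d\ge3$. Then for all $j,p\ge 0$,
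\[ H_p^{\FI}\big(H^j(F(M))\big)_T=0\qquad\text{whenever } |T|>2\alpha j+p. \]
In particular, $H^j(F(M))$ has generation degree $\le 2\alpha j$ and presentation degree $\le 2\alpha j+1$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{MW}. We do not assume that $M$ is smooth, orientable, or of finite type.

The proof studies a single operation on $\FI$-cochain complexes,
\[ (\Delta \cC)_S=\Cone(\cC_S\to \cC_{S\sqcup\{*\}}). \]
In Section \ref{algebra} we show that a bound on the $\FI$-homology of $H^*(\Delta\cC)$ gives a bound for $H^*(\cC)$ that is worse by $2$. In Section \ref{topology} we describe $\Delta C^*(F(M))$, using the fact that $F_{S\sqcup\{*\}}(M)$ is the complement in $F_S(M)\times M$ of disjoint copies of $F_S(M)$. In Section \ref{proof} we deduce that $\Delta^{\alpha j+1}C^*(F(M))$ has no cohomology in degrees $\le j$. Undoing the $\alpha j+1$ applications of $\Delta$ one at a time gives the theorem.

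\begin{remark}[Earlier proofs]
Miller--Wilson begin with the stability theorem for noncompact manifolds \cite{CEF,MW1} and the structure theory of $\FI\sharp$-modules. They resolve $F(M)$ by configuration spaces of punctured manifolds to obtain a vanishing line in $\FI$-hyperhomology. They then apply a theorem of Gu\`es \cite[Theorem 2.2]{Gu}. The latter is a variant of a theorem of Gan--Li \cite{GL}, whose proof rests on the Church--Ellenberg regularity theorem \cite{CE}. Bahran's approach \cite{Ba} goes through local cohomology of $\FI$-modules and the estimates on stable and local degree from \cite{CMNR}. Gu\`es obtains vanishing lines from Goodwillie's generalized Blakers--Massey theorem and then applies \cite[Theorem 2.2]{Gu}; see \cite[Sections 1 and 2]{Gu2} for this method. The proof below needs none of these results. It also treats open and closed manifolds together, and takes no computation of the cohomology of $F(\mathbb R^d)$ as input.
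\end{remark}

\begin{remark}[Sources of the ideas]
The closest antecedent of Section \ref{algebra} is Church's short proof \cite{Ch2} of the regularity theorem, which he based on arguments of Li and Li--Yu; see also Gan \cite{Gan}. We adapt his induction from modules to complexes. The vanishing line of Section \ref{proof} is a version with twisted coefficients of \cite[Proposition 4.7]{MW}; see Ho \cite{Ho} for a related result. Like Gu\`es, we regard it as a connectivity statement about cubes. Studying configuration spaces through the Thom classes of the diagonals is classical \cite{CT,To}. Our contribution is the pair of arguments in Propositions \ref{step} and \ref{line}, which replace the algebraic and the topological halves of the earlier proofs. We claim no novelty for the bounds themselves, including those for $p\ge2$; compare \cite[Theorems B and G]{Ba}.
\end{remark}

\section{The derivative of an $\FI$-cochain complex}\label{algebra}

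This section contains all of the algebra. We start with notation for iterated mapping cones. Our convention is that $\Cone(X\to Y)^n=X^{n+1}\oplus Y^n$.

\begin{definition}
Let $T$ be a finite set. A \emph{$T$-cube} is a functor $U\mapsto X_U$ from the poset of subsets of $T$ to cochain complexes. Its \emph{total complex} is given by
\[ \Big(\Tot_{U\subseteq T}X_U\Big)^n=\bigoplus_{U\subseteq T}X_U^{\,n+|T\setminus U|}. \]
To define the differential, order $T$. If $T\setminus U=\{t_1<\dots<t_p\}$, the differential on the summand $X_U$ is $(-1)^p$ times the internal one, plus the sum of the maps $X_U\to X_{U\cup\{t_i\}}$ with signs $(-1)^{i-1}$.
\end{definition}

Different orderings give isomorphic complexes. For $t\notin T$, placing $t$ last shows that
\begin{equation}\label{iterate}
\Tot_{U\subseteq T\sqcup\{t\}}X_U\;\cong\;\Tot_{U\subseteq T}\Cone\big(X_U\to X_{U\sqcup\{t\}}\big).
\end{equation}
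Thus $\Tot$ is an iterated mapping cone. In particular it is exact, it preserves quasi-isomorphisms, and it commutes with shifts, with cones, and with $\Hom(P,-)$ for any chain complex $P$.

We regard an $\FI$-module as a complex concentrated in degree $0$. The next lemma is the usual Koszul description of $\FI$-homology. We include its proof for completeness.

\begin{lemma}[{Church--Ellenberg \cite[Proposition 5.10]{CE}, Gan--Li \cite{GL0}}]\label{koszul}
For every $\FI$-module $\cV$, we have $H_p^{\FI}(\cV)_T\cong H^{-p}\big(\Tot_{U\subseteq T}\cV_U\big)$.
\end{lemma}

\begin{proof}
The right side is a homological $\delta$-functor of $\cV$ that commutes with direct sums, and the two sides agree for $p=0$. So it suffices to show that the right side vanishes for $p>0$ on the projective generators $\cV_U=\Z[\mathrm{Inj}(R,U)]$, where $R$ is a finite set. In this case the total complex is a direct sum indexed by the injections $f\colon R\to T$. The summand of $f$ is the augmented chain complex of the simplex with vertex set $T\setminus f(R)$, with the empty face in degree $0$. It has no cohomology outside degree $0$.
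\end{proof}

\begin{definition}
The \emph{shift} of an $\FI$-module or complex is given by $(\Sigma\cV)_S=\cV_{S\sqcup\{*\}}$. The inclusions $S\subseteq S\sqcup\{*\}$ induce a map $\cV\to\Sigma\cV$. For an $\FI$-module $\cV$ and an $\FI$-cochain complex $\cC$, put
\[ K\cV=\ker(\cV\to\Sigma\cV),\qquad D\cV=\coker(\cV\to\Sigma\cV),\qquad \Delta\cC=\Cone(\cC\to\Sigma\cC). \]
We call $\Delta\cC$ the \emph{derivative} of $\cC$.
\end{definition}

By \eqref{iterate} and induction on $k$,
\begin{equation}\label{deltak}
(\Delta^k\cC)_S\cong\Tot_{U\subseteq T}\cC_{S\sqcup U}\qquad\text{when } |T|=k.
\end{equation}

\begin{lemma}[{Church \cite{Ch2}}]\label{les}
For every $\FI$-module $\cV$ and every $p\geq 0$, there is an exact sequence
\[ H_{p-1}^{\FI}(K\cV)_T\longrightarrow H_p^{\FI}(\cV)_{T\sqcup\{*\}}\longrightarrow H_p^{\FI}(D\cV)_T, \]
where $H_{-1}^{\FI}=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{koszul} and \eqref{iterate}, the middle group is $H^{-p}\big(\Tot_{U\subseteq T}(\Delta\cV)_U\big)$. The two-term complex $\Delta\cV$ contains $K\cV$ as a subcomplex in degree $-1$, and the quotient maps quasi-isomorphically onto $D\cV$ in degree $0$. Apply $\Tot$ and take the long exact sequence.
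\end{proof}

\begin{definition}
For $r\in\Z$, call an $\FI$-module $\cV$ \emph{$r$-regular} if $H_p^{\FI}(\cV)_T=0$ whenever $p\ge0$ and $|T|>r+p$.
\end{definition}

Note that we include $p=0$ in this condition. The zero module is $r$-regular for every $r$.

\begin{proposition}\label{step}
Let $\cC$ be an $\FI$-cochain complex and let $r\ge-2$. If $H^{j-1}(\Delta\cC)$ and $H^j(\Delta\cC)$ are $r$-regular, then $H^j(\cC)$ is $(r+2)$-regular.
\end{proposition}

\begin{proof}
Write $\cV^i=H^i(\cC)$. The long exact sequence of the cone breaks into short exact sequences
\begin{equation}\label{ses}
0\longrightarrow D\cV^i\longrightarrow H^i(\Delta\cC)\longrightarrow K\cV^{i+1}\longrightarrow 0.
\end{equation}

We first show that $K\cV^{j}$ and $K\cV^{j+1}$ are $r$-regular. Let $i\in\{j-1,j\}$. A non-bijective injection with source $S$ factors through $S\subseteq S\sqcup\{*\}$, so it acts by zero on $K\cV^{i+1}$. Hence $K\cV^{i+1}=H_0^{\FI}(K\cV^{i+1})$. By \eqref{ses} this is a quotient of $H_0^{\FI}(H^i(\Delta\cC))$, so $K\cV^{i+1}$ vanishes on all sets with more than $r$ elements. The term of degree $-p$ in the complex of Lemma \ref{koszul} involves only sets with $|T|-p$ elements. Therefore $K\cV^{i+1}$ is $r$-regular.

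Now let $p\geq0$ and $|T|>r+p+1$. From \eqref{ses} we get an exact sequence
\[ H_{p+1}^{\FI}(K\cV^{j+1})_T\longrightarrow H_p^{\FI}(D\cV^j)_T\longrightarrow H_p^{\FI}(H^j(\Delta\cC))_T. \]
Its outer terms vanish, so $H_p^{\FI}(D\cV^j)_T=0$. We also have $H_{p-1}^{\FI}(K\cV^j)_T=0$. By Lemma \ref{les}, $H_p^{\FI}(\cV^j)_{T\sqcup\{*\}}=0$. Finally, a set with more than $r+p+2\geq 0$ elements is nonempty, so it is isomorphic to $T\sqcup\{*\}$ for such a $T$.
\end{proof}

\section{Forgetting one point}\label{topology}

We next describe the cone of the map on cochains induced by forgetting a point. From here on $M$ is as in Theorem \ref{main}, and we write $F_R$ for $F_R(M)$. We may assume that $M$ has no boundary, since a collar shows that the inclusion of the interior induces homotopy equivalences of configuration spaces.

Local systems are local systems of abelian groups, and we use the same symbol for a local system and its pullbacks. Let $\omega$ be the orientation system of $M$, so that $\omega\otimes\omega=\Z$. If $M$ is orientable, the reader may take every local system below to be $\Z$.

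For a finite set $R$ and $t\notin R$, the map that forgets the point labelled $t$ factors as an open inclusion followed by a projection:
\[ F_{R\sqcup\{t\}}\xrightarrow{\ \iota_R\ }F_R\times M\xrightarrow{\ \pi_R\ }F_R. \]
Let $L$ be a local system on $F_R$, and let $\iota_R^*$ and $\pi_R^*$ be the induced maps on cochains with coefficients in $L$. We treat the two factors separately. In this section, \emph{natural} means strictly commuting with pullback along the forgetful maps $F_{R'}\to F_R$, for $R\subseteq R'$ with $t\notin R'$.

\begin{lemma}\label{product}
Fix $m\in M$. There is a natural quasi-isomorphism
\[ \Cone(\pi_R^*)\longrightarrow \Hom\big(C_*(M,m),\,C^*(F_R;L)\big). \]
\end{lemma}

\begin{proof}
Restriction to $F_R\times\{m\}$ is a natural left inverse of $\pi_R^*$. So $\Cone(\pi_R^*)$ maps quasi-isomorphically onto
\[ \coker(\pi_R^*)\cong C^*(F_R\times M,\,F_R\times\{m\};L). \]
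The Eilenberg--Zilber theorem gives a natural chain homotopy equivalence from this complex to the one in the statement.
\end{proof}

For $\iota_R$ we use the Thom isomorphism. Projection to the first factor makes $(M\times M,\,M\times M\setminus\mathrm{diag})$ a fiber bundle pair over $M$. Its fiber $(M,M\setminus\{x\})$ has homology $\omega_x$, concentrated in degree $d$. Fix once and for all a cocycle
\[ u\in C^d(M\times M,\,M\times M\setminus\mathrm{diag};\,\mathrm{pr}_1^*\omega) \]
representing its Thom class. The Thom isomorphism for the pullbacks of this bundle pair reads as follows. See Spanier \cite[Sections 5.7 and 6.2]{Sp}, and \cite{Sp2} for singular theory with local coefficients on topological manifolds.

\begin{theorem}[Thom isomorphism]\label{thom}
Let $X$ be a manifold with a local system $L$, and let $f\colon X\to M$ be a continuous map with graph $\Gamma\subseteq X\times M$. Then $\phi\mapsto \mathrm{pr}_1^*\phi\smile(f\times\mathrm{id})^*u$ is a quasi-isomorphism
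\[ C^{*-d}(X;L\otimes f^*\omega)\longrightarrow C^*(X\times M,\,X\times M\setminus\Gamma;L). \]
\end{theorem}

For $s\in R$, let $x_s\colon F_R\to M$ record the position of the point labelled $s$, and put $\omega_s=x_s^*\omega$.

\begin{lemma}\label{diagonals}
There is a natural quasi-isomorphism
\[ \bigoplus_{s\in R}C^{*-d+1}(F_R;L\otimes\omega_s)\longrightarrow\Cone(\iota_R^*). \]
Here an inclusion $R\subseteq R'$ acts on the left side by pulling the summand of $s$ back to the summand of $s$.
\end{lemma}

\begin{proof}
Let $Y=F_R\times M$, and let $\Gamma_s\subseteq Y$ be the graph of $x_s$. These graphs are closed and pairwise disjoint, and $F_{R\sqcup\{t\}}$ is the complement of their union. By the relative Mayer--Vietoris sequence, the sum of the inclusions
\[ \bigoplus_{s\in R}C^*(Y,Y\setminus\Gamma_s;L)\longrightarrow C^*(Y,F_{R\sqcup\{t\}};L)=\ker(\iota_R^*) \]
is a quasi-isomorphism. Combining it with Theorem \ref{thom}, we obtain a quasi-isomorphism
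\[ \bigoplus_{s\in R}C^{*-d}(F_R;L\otimes\omega_s)\longrightarrow\ker(\iota_R^*),\qquad (\phi_s)_{s}\longmapsto\sum_{s\in R}\pi_R^*\phi_s\smile(x_s\times\mathrm{id})^*u. \]
This formula is natural, because $u$ is fixed and the forgetful maps commute with each $x_s$. Since $\iota_R^*$ is surjective, the natural inclusion $\ker(\iota_R^*)^{*+1}\to\Cone(\iota_R^*)$ is also a quasi-isomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We now use the two lemmas of Section \ref{topology} to show that high derivatives of $C^*(F(M))$ have no cohomology in low degrees. For disjoint finite sets $S$ and $T$ and a local system $L$ on $F_S$, put
\[ Q(S,T;L)=\Tot_{U\subseteq T}C^*(F_{S\sqcup U};L). \]
The constant $\alpha$ enters only through the inequalities $\alpha\ge1$ and $\alpha(d-1)\ge2$.

\begin{proposition}\label{line}
For every integer $j$ with $\alpha j<|T|$, we have $H^j(Q(S,T;L))=0$.
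\end{proposition}

\begin{proof}
We use induction on $|T|$, for all $S$, $L$ and $j$ at once. If $T$ is empty, the claim is that $F_S$ has no cohomology in negative degrees. Otherwise write $T=T'\sqcup\{t\}$, and put
\[ A=\Tot_{U\subseteq T'}\Cone(\pi_{S\sqcup U}^*),\qquad B=\Tot_{U\subseteq T'}\Cone(\iota_{S\sqcup U}^*). \]
By \eqref{iterate}, $Q(S,T;L)\cong\Tot_{U\subseteq T'}\Cone(\iota_{S\sqcup U}^*\circ\pi_{S\sqcup U}^*)$. Since $\Tot$ commutes with cones, the exact sequence for the cone of a composite reads
\[ H^j(A)\longrightarrow H^j(Q(S,T;L))\longrightarrow H^j(B). \]
We show that the outer groups vanish.

By Lemma \ref{product}, $A$ is quasi-isomorphic to $\Hom(C_*(M,m),Q')$, where $Q'=Q(S,T';L)$. By the universal coefficient theorem for complexes \cite[Section V.3]{HS}, there is an exact sequence
\[ \prod_q\Ext\big(H_q(M,m),H^{j-q-1}(Q')\big)\longrightarrow H^j(A)\longrightarrow\prod_q\Hom\big(H_q(M,m),H^{j-q}(Q')\big). \]
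As $M$ is connected, only $q\ge1$ contributes, so only the groups $H^i(Q')$ with $i\le j-1$ occur. For these $i$ we have $\alpha i\le\alpha j-1<|T'|$, so $H^i(Q')=0$ by induction. Thus $H^j(A)=0$.

By Lemma \ref{diagonals}, the cube defining $B$ is quasi-isomorphic to a direct sum of $T'$-cubes, one for each $s\in S\sqcup T'$. The cube of $s$ takes the value $C^{*-d+1}(F_{S\sqcup U};L\otimes\omega_s)$ at $U$ if $s\in S\sqcup U$, and the value $0$ otherwise. When $s\in T'$, it is therefore supported on the face $\{U: s\in U\}$, which is a $(T'\setminus\{s\})$-cube. Passing to this face does not change the complements $T'\setminus U$, so it introduces no shift in degree. Hence
\[ H^j(B)\cong\bigoplus_{s\in S}H^{j-d+1}\big(Q(S,T';L\otimes\omega_s)\big)\;\oplus\;\bigoplus_{s\in T'}H^{j-d+1}\big(Q(S\sqcup\{s\},T'\setminus\{s\};L\otimes\omega_s)\big). \]
The cubes on the right have dimension $|T|-1$ or $|T|-2$, and $\alpha(j-d+1)\le\alpha j-2<|T|-2$. So every summand vanishes by induction.
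\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cC=C^*(F(M))$, fix $j\ge0$, and put $k=\alpha j+1$. By \eqref{deltak}, $(\Delta^k\cC)_S\cong Q(S,T;\Z)$ with $|T|=k$. By Proposition \ref{line}, the $\FI$-modules $H^i(\Delta^k\cC)$ with $i\le j$ are zero, and hence $(-2)$-regular. Proposition \ref{step} and induction on $n$ now show that, for $0\le n\le k$,
\[ H^i(\Delta^{k-n}\cC)\ \text{ is $(2n-2)$-regular for all } i\le j. \]
Taking $n=k$, we conclude that $H^j(F(M))$ is $2\alpha j$-regular.
\end{proof}

\begin{remark}
The proof applies unchanged with coefficients in any abelian group. Also, suppose that $\widetilde H_q(M;\Z)=0$ for $q<c$, where $c\geq 1$. Then only $q\ge c$ contributes to $H^j(A)$, so Proposition \ref{line} holds with $\alpha=\max\{1/c,\,2/(d-1)\}$. Taking $k=\lfloor\alpha j\rfloor+1$ shows that $H^j(F(M))$ is $2\lfloor\alpha j\rfloor$-regular. Improvements of this kind for highly connected manifolds were found by Bahran \cite[Theorem G]{Ba} and Gu\`es \cite[Theorem B]{Gu}.
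\end{remark}

\begin{example}
Bahran \cite[Example 4.12]{Ba} observed that the bounds on generation and presentation degree are attained by $\cV=H^1(F(S^2))$. Indeed, by Feichtner--Ziegler \cite[Theorem 2.4]{FZ}, the group $\cV_T$ is $0$ for $|T|\le3$, is $\Z^2$ for $|T|=4$, and is $\Z^5$ for $|T|=5$. So $H_0^{\FI}(\cV)_T\neq0$ for $|T|=4$. For $|T|=5$ the complex of Lemma \ref{koszul} has the form $\Z^{10}\to\Z^5$, so $H_1^{\FI}(\cV)_T\ne0$.
\end{example}

\end{document}
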